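# ECH capacities and Ehrhart polynomials by counting sign changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wormleighton showed that the counting function of the ECH capacities of a tightly constrained convex toric lattice domain is eventually a quasipolynomial built from the Ehrhart polynomial of the moment polygon. We give a short elementary proof. It rests on one lemma, which weights each lattice point by the sign changes in a cyclic list of linear inequalities. We also give a brief proof of his formula for the capacities in terms of nef divisors, and an exact form of the Ehrhart formula that needs neither the tightness hypothesis nor a threshold.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^2_{\ge0}$ is a convex polygon with nonempty interior and rational edge directions, of one of two types.

- A *convex domain* is down-closed: with each point $(z_1,z_2)$ it contains $[0,z_1]\times[0,z_2]$.
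- A *free* polygon is disjoint from the axes.

Let $0=c_0\le c_1\le\cdots$ be the ECH capacities of $X_\Omega=\{\zeta\in\mathbb C^2:(\pi|\zeta_1|^2,\pi|\zeta_2|^2)\in\Omega\}$, and put
$$\operatorname{cap}(t)=\#\{k:c_k\le t\},\qquad \lambda=2\operatorname{area}(\Omega).$$
Let $Y$ be the toric surface of the inner normal fan of $\Omega$, and let $D_\Omega$ be the ample divisor with polygon $\Omega$.

For a lattice polygon $\Omega$ and an integer $x\ge0$, put $\operatorname{ehr}(x)=\#(x\Omega\cap\mathbb Z^2)$. Call such an $\Omega$ *primitive* if the lattice lengths of its edges have greatest common divisor $1$. Call it *tightly constrained* if every large integer is a capacity.

The main theorem of [W1] (Theorems 1.1 and 1.2 there) is the tightly constrained case of the following statement.

**Theorem A.** *Let $\Omega$ be a lattice polygon that is tightly constrained or, equivalently, primitive. There are integers $r_0$ and $\gamma_0,\dots,\gamma_{\lambda-1}$ such that*
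$$\operatorname{cap}(r+\lambda x)=\operatorname{ehr}(x)+rx+\gamma_r=h^0(Y,xD_\Omega)+rx+\gamma_r$$
*for all integers $0\le r<\lambda$ and $x\ge0$ with $r+\lambda x\ge r_0$.*

The other principal result of [W1] is its Theorem 1.5. As usual, $h^0(Y,D)$ means $h^0(Y,\lfloor D\rfloor)$.

**Theorem B.** *For every $\Omega$ and all $k,t\ge0$,*
$$c_k=\min\{D\cdot D_\Omega:h^0(Y,D)\ge k+1\},\qquad \operatorname{cap}(t)=\max\{h^0(Y,D):D\cdot D_\Omega\le t\},$$
*where $D$ ranges over nef $\mathbb Z$-, $\mathbb Q$- or $\mathbb R$-divisors.*

Our method also gives an exact statement.

**Theorem C.** *For every lattice polygon $\Omega$ and all integers $t,x\ge0$,*
$$\operatorname{cap}(t+\lambda x)\le\operatorname{ehr}(x)+tx+\operatorname{cap}(t)-1,$$
*with equality whenever $t$ is a capacity. In particular, $\operatorname{cap}(\lambda x)=\operatorname{ehr}(x)$ for all $x\ge0$.*

### Previous work

The proof of Theorem A in [W1] expands $\Omega$ recursively into a weight sequence. It then uses theorems of [CG] and [CCFHR], the disjoint union formula and the capacities of balls to obtain a quadratic optimisation problem over nonnegative integers. Finally it shifts optimisers by the weight vector, solves a difference equation and applies Pick's formula. As printed, the shift lemma [W1, Lemma 5.2] does not check that subtracting the weight vector preserves nonnegativity.

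In [W2], Wormleighton extended Theorem A to smooth or toric polarised surfaces, using Riemann–Roch and resolution of singularities. That paper also gives a computable threshold, proves that primitive and tightly constrained are equivalent, and addresses [W1, Conjecture 1.4].

Theorem B is proved in [W1] by stretching polygons, together with a compactness and perturbation argument. Chaidez and Wormleighton [CW] reproved one inequality and showed that integral divisors suffice. Li and Ning [LN] gave a symplectic proof for smooth $Y$.

### What is new

The main contribution is the proof of Theorem A in §§2–4. Its only symplectic input is the lattice polygon formula (2) below, which predates [W1] and serves there as the combinatorial definition of the capacities. It uses no weight sequences, capacities of balls, Pick's formula, resolutions or intersection theory. The equivalence of primitive and tightly constrained comes from the same few lines.

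The proof of Theorem B streamlines the original one. I have not found Theorem C in the literature. It removes the tightness hypothesis from [W1, Theorem 1.6] and shows that $\gamma_0=0$ always.

One supplementary claim in [W1] is that one may take $r_0=0$ whenever some weight equals $1$. That claim is false, and §6 gives a counterexample and a corrected statement.

### Sources of the ideas

Shifting an optimiser by $\Omega$ is Wormleighton's idea. Enlarging the set of competitors beyond nef classes appears in [W2, CW, LN]. The signed count in §3 is an elementary form of the Euler characteristic of a toric divisor [CLS, §9.1], and is related to the winding number counts of [KT, HM]. Changing one coefficient at a time imitates the textbook proof of Riemann–Roch for curves. None of these results is used in §3.

## 2. Capacities and linear inequalities

Let $p_1,\dots,p_n$ be the vertices of $\Omega$ in counterclockwise order, with indices modulo $n$. Write $p_j-p_{j-1}=m_jv_j$, where $v_j\in\mathbb Z^2$ is primitive and $m_j>0$ is the lattice length. Put
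$$f_j(z)=\det(z,v_j),\qquad \omega_j=f_j(p_{j-1})=f_j(p_j).$$
The $f_j$ are the primitive outward normals, and $\Omega=\{z:f_j(z)\le\omega_j\text{ for all }j\}$. For $a\in\mathbb R^n$ put $\deg a=\sum_j m_ja_j$. The edges sum to zero, and the shoelace formula gives the area, so
$$\sum_j m_jf_j=0,\qquad \deg\omega=\sum_j\det(p_{j-1},p_j)=\lambda.\tag{1}$$

For $a\in\mathbb Z^n$ put
$$S(a)=\{z\in\mathbb Z^2:f_j(z)\le a_j\text{ for all }j\},\qquad N(a)=\#S(a).$$
A point $z\in S(a)$ is determined by the nonnegative integers $a_j-f_j(z)$, whose sum with weights $m_j$ is $\deg a$. So $N$ is bounded on $\{\deg a\le t\}$, and $S(a)$ is empty if $\deg a<0$.

Call $a$ *reduced* if each line $f_j=a_j$ contains a point of $S(a)$.

Here is the formula we quote. For a convex lattice polygon $\Lambda$, possibly a point or a segment, its *$\Omega$-perimeter* is
$$\ell(\Lambda)=\sum_e\max_{p\in\Omega}\det(p,e),$$
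summed over the counterclockwise edge vectors $e$ of $\Lambda$. (A segment has two opposite edges.) Then
$$c_k=\min\{\ell(\Lambda):\#(\Lambda\cap\mathbb Z^2)=k+1\}.\tag{2}$$
If $\Omega$ is a convex domain, $\Lambda$ ranges over down-closed convex lattice polygons in the quadrant [H3, Proposition 5.6]; see also [CG, Appendix]. If $\Omega$ is free, $\Lambda$ ranges over all convex lattice polygons. This is [H1, Theorem 1.11] and [H2, Theorem 4.14], with $\Lambda$ rotated by a right angle.

**Proposition 1.** *With $a$ ranging over $\mathbb Z^n$ and $t\ge0$,*
$$c_k=\min\{\deg a:N(a)\ge k+1\},\qquad \operatorname{cap}(t)=\max\{N(a):\deg a\le t\}.$$
*Both extrema are attained at reduced vectors.*

*Proof.* Given $\Lambda$, let $q_j$ be a vertex maximising $f_j$, and put $a^\Lambda_j=f_j(q_j)$. Then $\Lambda\cap\mathbb Z^2\subset S(a^\Lambda)$, so $a^\Lambda$ is reduced. The edges $e$ between $q_j$ and $q_{j+1}$ lie in the cone spanned by $v_j$ and $v_{j+1}$, so $p_j$ maximises $\det(\cdot,e)$ on $\Omega$. Summing by parts,
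$$\ell(\Lambda)=\sum_j\det(p_j,q_{j+1}-q_j)=\sum_j\det(q_j,p_j-p_{j-1})=\deg a^\Lambda.\tag{3}$$
(This is the symmetry of mixed area; compare Hutchings' calculation in [W1, Lemma 4.1].) A minimiser in (2) therefore gives a reduced vector of degree $c_k$ with $N\ge k+1$.

Conversely, suppose $N(a)\ge k+1$. The polygon $\Lambda=\operatorname{conv}S(a)$ has exactly $N(a)$ lattice points, and $\ell(\Lambda)\le\deg a$ by (3). By (1), a lattice translation of the inequalities does not change $\deg a$.

If $\Omega$ is a convex domain, two of the $f_j$ are $-z_1$ and $-z_2$, and the others have nonnegative coefficients. Translate so that the two corresponding entries of $a$ vanish. Then $S(a)$ lies in the quadrant and is closed under projection to either axis, so $\Lambda$ is down-closed. For either type of $\Omega$, (2) now gives $\deg a\ge c_{N(a)-1}\ge c_k$.

Thus $c_k\le t$ exactly when some $a$, which may be taken reduced, has $\deg a\le t$ and $N(a)\ge k+1$. Counting such $k$ gives the second formula. ∎

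## 3. The signed count

In this section and the next, $\Omega$ is a lattice polygon, so the $m_j$ and $\omega_j$ are integers.

For $a\in\mathbb Z^n$ and $z\in\mathbb Z^2$, let $\sigma_j=1$ if $f_j(z)\le a_j$, and $\sigma_j=0$ otherwise. Define
$$w_a(z)=1-\sum_j\sigma_j(1-\sigma_{j+1}),\qquad \chi(a)=\sum_{z\in\mathbb Z^2}w_a(z).$$
In words: go once around the list of inequalities, and subtract from $1$ the number of times a satisfied inequality is followed by a violated one.

**Lemma 2.** *Each $w_a$ has finite support, and the following hold.*

(i) *If no lattice point violates all $n$ inequalities, then $\chi(a)\le N(a)$. This applies whenever $\deg a\ge0$.*

(ii) *If $a$ is reduced, then $\chi(a)=N(a)$.*

(iii) *For all $a\in\mathbb Z^n$ and all integers $x\ge0$,*
$$\chi(a+x\omega)=\chi(a)+x\deg a+\operatorname{ehr}(x)-1.$$

*Proof.* We prove (i) and (ii) point by point. Finiteness of the support is proved along with (iii).

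(i) If $z$ satisfies all the inequalities, then $w_a(z)=1$. If it satisfies some but not all, then $w_a(z)\le0$. If it satisfies none, then $\deg a<\sum_j m_jf_j(z)=0$.

(ii) Let $z\notin S(a)$. Since $a_j=\max_{S(a)}f_j$, inequality $j$ is violated exactly when $f_j$ belongs to
$$C=\{f\in(\mathbb R^2)^*:f(z-u)>0\text{ for all }u\in S(a)\}.$$
This is an intersection of open half-planes, hence a sector of angle at most $\pi$. The normals $f_1,\dots,f_n$ go once around the origin in order, so those in $C$ are cyclically consecutive. At least one lies in $C$, and by (1) not all do. Hence $w_a(z)=0$.

(iii) Let $e_j$ be the $j$th unit vector of $\mathbb Z^n$. Replacing $a$ by $a-e_j$ changes only $\sigma_j$, and only on the line $f_j=a_j$. List the lattice points of this line as $y_i=y_0+iv_j$, for $i\in\mathbb Z$.

Since $f_{j-1}(v_j)<0<f_{j+1}(v_j)$, there are integers $\alpha,\beta$ such that $y_i$ satisfies inequality $j-1$ exactly when $i\ge\alpha$, and inequality $j+1$ exactly when $i<\beta$. Therefore
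$$w_a(y_i)-w_{a-e_j}(y_i)=\sigma_{j-1}+\sigma_{j+1}-1=\mathbf 1_{i\ge\alpha}-\mathbf 1_{i\ge\beta}.$$
This difference has finite support. So does $w_0$, by the proof of (ii), and hence so does every $w_a$. Whichever of $\alpha,\beta$ is larger, summing over $i$ gives
$$\chi(a)-\chi(a-e_j)=\beta-\alpha.$$

Now repeat this for $a+x\omega$. The lattice points on its $j$th line are
$$y_i+xp_{j-1}=y_{i-xm_j}+xp_j.$$
Since $f_{j-1}(p_{j-1})=\omega_{j-1}$, the left side shows that $\alpha$ is unchanged. Since $f_{j+1}(p_j)=\omega_{j+1}$, the right side shows that $\beta$ increases by $xm_j$. Consequently
$$\chi(a+x\omega)-\chi(a)-x\deg a$$
is unchanged by every step $a\mapsto a-e_j$, so it is independent of $a$. At $a=0$ it equals $\operatorname{ehr}(x)-1$ by (ii), because $0$ and $x\omega$ are reduced. ∎

## 4. Proof of Theorem A

By Proposition 1, every capacity is a multiple of $\gcd(m_1,\dots,m_n)$. So a tightly constrained polygon is primitive.

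Assume that $\Omega$ is primitive, so that every integer is a degree. For integers $t\ge0$ put
$$M(t)=\max\{\chi(a):a\in\mathbb Z^n,\ \deg a=t\}.$$
By Lemma 2(i) and Proposition 1, this maximum exists and is at most $\operatorname{cap}(t)$. On the other hand, $\operatorname{cap}(t)=N(a)=\chi(a)$ for some reduced $a$ with $0\le\deg a\le t$. Hence
$$\operatorname{cap}(t)=\max_{0\le s\le t}M(s).\tag{4}$$

The map $a\mapsto a+x\omega$ is a bijection from vectors of degree $t$ to vectors of degree $t+\lambda x$. So Lemma 2(iii) gives
$$M(t+\lambda x)=\operatorname{ehr}(x)+tx+M(t)-1.\tag{5}$$
In particular,
$$M(r+1+\lambda x)-M(r+\lambda x)=M(r+1)-M(r)+x,$$
which is positive for all $0\le r<\lambda$ once $x$ is large. The integer sequence $M$ is thus eventually strictly increasing. By (4), $\operatorname{cap}(t)=M(t)$ for all large $t$.

Now (5) is the required formula, with $\gamma_r=M(r)-1$. Its second form is the standard identity $h^0(Y,xD_\Omega)=\operatorname{ehr}(x)$ [CLS, Proposition 4.3.3]. Finally, the capacities are integers and $\operatorname{cap}$ is eventually strictly increasing on the integers, so $\Omega$ is tightly constrained. ∎

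**Remark.** The original definition of "tightly constrained" [W1, Definition 5.3] is phrased in terms of weights. Theorem A covers it directly. That definition requires every large integer to be an integer combination of the weights. If $g$ divides every $m_j$, then $\Omega/g$ is a lattice convex domain and so has integer weights. Thus $g$ divides every weight of $\Omega$, which forces $g=1$. For the same reason, a lattice convex domain with a weight equal to $1$ is primitive.

## 5. Proof of Theorem B

Let $D_j\subset Y$ be the invariant curve of the $j$th edge, and put $D_a=\sum_j a_jD_j$, so that $D_\Omega=D_\omega$. We use three textbook facts [CLS, Chapters 4 and 6].

- Every integral Weil divisor on $Y$ is $\mathbb Q$-Cartier and linearly equivalent to some $D_a$. The divisors $\sum_j f_j(u)D_j$, for $u\in\mathbb Z^2$, are principal.
- For $a\in\mathbb Z^n$, we have $h^0(Y,D_a)=N(a)$.
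- $D_\Omega$ is ample and $D_j\cdot D_\Omega=m_j$. (The non-lattice case follows from the lattice case by taking positive linear combinations.)

Given any $\mathbb R$-divisor $D$, choose $a$ with $\lfloor D\rfloor\sim D_a$. Since $D-\lfloor D\rfloor$ is effective,
$$h^0(Y,D)=N(a),\qquad D\cdot D_\Omega\ge D_a\cdot D_\Omega=\deg a.$$
By Proposition 1, the two extrema taken over all divisors are therefore $c_k$ and $\operatorname{cap}(t)$, and each is attained at some $D_a$ with $a$ reduced.

It remains to see that such a $D_a$ is nef. For each $u\in S(a)$, it is linearly equivalent to the effective divisor $\sum_j(a_j-f_j(u))D_j$. Given an irreducible curve $\Gamma$, we can choose $u$ so that $\Gamma$ is not a component of this divisor, because $a$ is reduced. Hence $D_a\cdot\Gamma\ge0$. ∎

## 6. The exact formula

*Proof of Theorem C.* Choose a reduced $b$ with $\deg b\le t+\lambda x$ and $N(b)=\operatorname{cap}(t+\lambda x)$. Put $a=b-x\omega$, so that $\deg a\le t$.

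Suppose first that some lattice point $z$ violates all the inequalities of $a$. Then $f_j(u-z)<x\omega_j$ for every $u\in S(b)$ and every $j$. So $S(b)-z\subset x\Omega$ and $N(b)\le\operatorname{ehr}(x)$, which suffices.

Otherwise Lemma 2 gives $\chi(a)\le N(a)\le\operatorname{cap}(t)$, and
$$N(b)=\chi(a)+x\deg a+\operatorname{ehr}(x)-1\le\operatorname{cap}(t)+tx+\operatorname{ehr}(x)-1.$$

Now suppose $t$ is a capacity. Then $t=c_k$ for $k=\operatorname{cap}(t)-1$. Proposition 1 supplies a reduced $a$ with $\deg a=t$ and $N(a)=\operatorname{cap}(t)$. By Lemma 2,
$$\operatorname{cap}(t+\lambda x)\ge N(a+x\omega)\ge\chi(a+x\omega)=\operatorname{cap}(t)+tx+\operatorname{ehr}(x)-1.$$
The last assertion is the case $t=0$. Here $\operatorname{cap}(0)=1$, because when $\deg a=0$ a point of $S(a)$ must satisfy all $n$ inequalities with equality. ∎

By (3) and Proposition 1, it follows that every convex lattice polygon of $\Omega$-perimeter at most $\lambda x$ has at most as many lattice points as $x\Omega$. This is [W1, Theorem 1.6], now for every lattice $\Omega$.

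**The threshold.** If every integer $t\ge r_0$ is a capacity, then (4) forces $\operatorname{cap}(t)=M(t)$ for all these $t$. So Theorem A holds with this same $r_0$. When $r_0=0$, it holds with $\gamma_r=\operatorname{cap}(r)-1$.

A weight equal to $1$ does not guarantee $r_0=0$, contrary to the sentence after [W1, Theorem 1.2]. Take
$$\Omega=\operatorname{conv}\{(0,0),(4,0),(1,3),(0,3)\}.$$
Its weight sequence is $(4;1)$, and it has $\lambda=15$ and $\operatorname{ehr}(1)=14$. Up to translation, the reduced systems are
$$z_1,z_2\ge0,\qquad z_1+z_2\le d,\qquad z_2\le h\qquad(0\le h\le d),$$
and such a system has degree $3d+h$.

Degree at most $2$ forces $d=0$, so $\operatorname{cap}(2)=1$. Degree at most $17$ forces either $d\le4$, or $d=5$ and $h\le2$. In each case the maximum number of points is $15$, so $\operatorname{cap}(17)=15$. The formula with $r_0=0$ would instead give $\operatorname{ehr}(1)+2+\operatorname{cap}(2)-1=16$.
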